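\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\newcommand{\dA}{\dot A}
\newcommand{\cE}{\mathcal E}
\newcommand{\ls}{\lesssim}
\newcommand{\rr}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{\bf The Exact Smoothness Threshold for Characterizing Triebel--Lizorkin and Besov Embeddings on Quasi-Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small{\bf Abstract.}\quad Alvarado, Yang, and Yuan proved that, on uniformly perfect quasi-metric spaces, the embeddings of the Haj\l asz--Triebel--Lizorkin spaces $\dot M^s_{p,q}$ and, for $q\le p$, of the Haj\l asz--Besov spaces $\dot N^s_{p,q}$ characterize lower $Q$-Ahlfors-regularity of the measure when $s$ is below the lower smoothness index. We show that the true threshold is given by a different geometric index $\ind_B$, which is never smaller and may be infinite when the former equals $1$. If $s\min\{1,p\}<\ind_B$, the characterization holds on every quasi-metric measure space and for every $q$, with the Euclidean Lorentz and Trudinger exponents. If $s\min\{1,p\}>\ind_B$, it fails for some measure on every space of Assouad dimension less than $Q$. The endpoint is decided for Sobolev spaces with $p\ge1$, and for all parameters on geodesic spaces.}
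\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

A domain in $\rr^n$ on which the Sobolev embedding holds cannot be thin at any point or small scale \cite{HKT}. On a metric measure space the corresponding thickness condition is \emph{lower $Q$-Ahlfors-regularity}: for some $\kappa>0$,
\begin{equation}\label{low}
\mu(B(x,r))\ge\kappa r^Q\qquad\text{for all }x\in X\text{ and all finite }r\in(0,\diam X].
\end{equation}
Haj\l asz \cite{H96,H03} derived the embeddings of his spaces $M^{1,p}$ from \eqref{low}. Converse results were obtained in \cite{Go,Ka}, and the equivalence was established by Alvarado, G\'orka, and Haj\l asz \cite{AGH}.

Alvarado, Yang, and Yuan \cite[Theorems 1.1, 1.2, and 1.4]{AYY} extended this equivalence to the spaces $\dot M^s_{p,q}$ and $\dot N^s_{p,q}$ of \cite{KYZ} on a quasi-metric space $(X,\rho)$. Their smoothness $s$ is at most the lower smoothness index $\ind(X,\rho)$ of \cite{MMMM}. They also assume that $X$ is uniformly perfect, that $q\le p$ in the Besov case, and, for the global inequalities, that $X$ is bounded or $\mu$ is doubling. In \cite[Remark 4.17]{AYY} they ask whether $q\le p$ can be relaxed to $q\le p^*$.

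The embeddings have been sharpened since then. Alvarado, Dughayshim, and Haj\l asz \cite{ADH} obtained the Trudinger exponent $Q/(Q-1)$ for $M^{1,Q}$ from \eqref{low} alone. Mart\'in \cite{Ma}, continuing work with Ortiz \cite{MO1,MO2}, obtained Lorentz targets on metric spaces with nonatomic infinite measure. He treats Haj\l asz--Sobolev spaces and, when the averaging operators are bounded, Besov spaces defined by averaged differences; his converse results use concave moduli of smoothness and need no uniform perfectness. Variable exponents are treated in \cite{ADGK}, where the converse is proved for smoothness at most $1$.

The range of $s$ in \cite{AYY} is optimal in the sense that it cannot be enlarged on $\rr^n$ for all $p$ at once. The purpose of this article is to find, for each individual space, the range in which the embeddings force \eqref{low}. For $\beta>0$, $z\in X$, and $S\subset X$, let
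\[
\rho_\beta(z,S):=\inf\Big\{\sum_{i=1}^N\rho(\xi_{i-1},\xi_i)^\beta:\ N\in\mathbb N,\ \xi_0=z,\ \xi_N\in S\Big\},\qquad\inf\emptyset:=\infty .
\]
We say that $(X,\rho)$ satisfies $(\mathrm B_\beta)$ if there is a $c>0$ such that
\[
\text{every ball $B=B(x,r)$ contains a point $z$ with }\rho_\beta(z,X\setminus B)\ge cr^\beta ,
\]
and we define the \emph{bump index}
\[
\ind_B(X,\rho):=\sup\{\beta>0:\ (\mathrm B_\beta)\text{ holds}\}.
\]
The point $z$ need not be the center of $B$. One always has $\ind_B\ge\ind$, and there is a compact uniformly perfect planar set with $\ind=1$ and $\ind_B=\infty$ (Example \ref{ex}).

Throughout, $s,p,Q\in(0,\infty)$, $q\in(0,\infty]$, and $\dA$ stands for $\dot M^s_{p,q}$ or $\dot N^s_{p,q}$. Put
\[
s_*:=s\min\{1,p\},\qquad
\tau:=\begin{cases}p&\text{if }\dA=\dot M^s_{p,q},\\ q&\text{if }\dA=\dot N^s_{p,q},\end{cases}\qquad
\theta:=\begin{cases}(1-1/\tau)_+&\text{if }sp=Q,\\0&\text{if }sp>Q,\end{cases}
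\]
and $p^*:=Qp/(Q-sp)$ if $sp<Q$. We call $\dA$ \emph{admissible} if either
\begin{itemize}
\item $s_*<\ind_B(X,\rho)$, or
\item $(\mathrm B_{s_*})$ holds, and $\dA=\dot N^s_{p,\infty}$, or $\dA=\dot M^s_{p,\infty}$ with $p\ge1$.
\end{itemize}
All the parameters allowed in \cite{AYY} are admissible. On any metric space, so is every $s<\max\{1,1/p\}$.

For measurable $E\subset\Omega\subset X$ and $r>0$, we say that $\cE(E,\Omega,r)$ holds with constant $C$ if, for each $u\in\dA(\Omega)$, there is a $\gamma\in\rr$ such that
\begin{equation}\label{sub}
\|u-\gamma\|_{L^{p^*,\tau}(E)}\le C\|u\|_{\dA(\Omega)}
\end{equation}
when $sp<Q$, and
\begin{equation}\label{sup}
\mu\big(\{x\in E:\ |u(x)-\gamma|>Cr^{s-Q/p}\lambda^\theta\|u\|_{\dA(\Omega)}\}\big)\le Cr^Qe^{-\lambda},\qquad\forall\,\lambda\ge1,
\end{equation}
when $sp\ge Q$. If $\theta=0$, then \eqref{sup} is an $L^\infty$ bound. If $\theta>0$, it is the Trudinger inequality with exponent $1/\theta=\tau'$.

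Our first result is the characterization. The constant $C_\rho$ is defined in Section \ref{s-set}.

\begin{theorem}\label{main}
Let $(X,\rho,\mu)$ be a quasi-metric measure space, and let $\sigma\ge C_\rho$; if $\rho$ is a metric, any $\sigma>1$ is allowed. If $\dA$ is admissible, then the following statements are equivalent.
\begin{enumerate}
\item[\rm(a)] The measure $\mu$ is lower $Q$-Ahlfors-regular.
\item[\rm(b)] $\cE(B,\sigma B,r)$ holds, with one constant, for all balls $B=B(x,r)$.
\item[\rm(c)] $\cE(B,X,r)$ holds, with one constant, for all balls $B=B(x,r)$.
\end{enumerate}
The implications {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)} do not need admissibility. The implication {\rm(c)}$\Rightarrow${\rm(a)} remains true if $L^{p^*,\tau}$ is replaced by $L^{p^*,\infty}$ and $\theta$ by any nonnegative number.
\end{theorem}

For $sp<Q$, statement (c) is the global inequality $\inf_\gamma\|u-\gamma\|_{L^{p^*,\tau}(X)}\le C\|u\|_{\dA(X)}$. For $sp>Q$, it is the embedding of $\dA(X)$ into the H\"older class of order $s-Q/p$ (see Remark \ref{glob}). Since $L^{p^*,q}\subset L^{p^*}$ for $q\le p^*$, the question of \cite{AYY} has a positive answer; on $\rr^n$ no larger $q$ is possible \cite[Theorem 1.73]{T06}. The local inequalities of \cite{AYY} are written with integral averages, and Remark \ref{aver} compares them with (b). For $\dot M^s_{p,q}$, the exponents in (a)$\Rightarrow$(b) are those already found in \cite{ADH,Ma} in the settings described above.

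The second result shows that the threshold is exact. We write $\dim_A X$ for the Assouad dimension, which is finite for every space of homogeneous type.

\begin{theorem}\label{sharp}
Let $(X,\rho)$ be a quasi-metric space. In each of the following cases there is a measure $\mu$ such that $(X,\rho,\mu)$ is a quasi-metric measure space which satisfies {\rm(c)}, but not {\rm(a)}, of Theorem \ref{main}.
\begin{enumerate}
\item[\rm(i)] $\dim_AX<Q$ and $s_*>\ind_B(X,\rho)$.
\item[\rm(ii)] $\dim_AX<Q$, $\tau\le p$, and $(\mathrm B_{s_*})$ fails.
\item[\rm(iii)] $(X,\rho)$ is a separable geodesic metric space and $\dA$ is not admissible.
\end{enumerate}
\end{theorem}

Thus, when $\dim_AX<Q$ and $p\ge1$, the global embedding of the Sobolev space $\dot M^{s,p}=\dot M^s_{p,\infty}$ characterizes \eqref{low} for all measures \emph{if and only if} $(\mathrm B_s)$ holds. On a separable geodesic space, admissibility is necessary and sufficient for every choice of parameters. Moreover, on a uniformly perfect space with $\dim_AX<Q$, the equivalence in \cite[Theorem 1.1]{AYY} is true for $s<\ind_B$ (Remark \ref{aver}) and false for $s>\ind_B$, because its H\"older statement then no longer implies \eqref{low}.

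Two points are left open. At $s_*=\ind_B$ on a non-geodesic space, we do not decide the cases that are neither admissible nor covered by (ii). Also, Theorem \ref{sharp} concerns (c); we do not determine when the stronger statement (b) alone implies (a).

The same arguments apply to doubling measures. Call $\mu$ \emph{$Q$-doubling} if $\mu(B(x,r))\gtrsim(r/R)^Q\mu(B(x,R))$ for all $x\in X$ and $0<r\le R$; this is equivalent to the definition in \cite{AYY}. The next theorem enlarges the range of $s$ in \cite[Theorem 1.2]{AYY}, removes uniform perfectness, and allows every $q$.

\begin{theorem}\label{doub}
Let $(X,\rho,\mu)$ be a quasi-metric measure space, $\sigma\ge C_\rho$, $sp\ne Q$, and $\dA$ admissible. For a ball $B$ of radius $r$, put $\kappa_B:=\mu(\sigma B)/r^Q$. Then $\mu$ is $Q$-doubling if and only if there is a $C$ such that, for all balls $B$ and all $u\in\dA(\sigma B)$,
\begin{align*}
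\inf_{\gamma\in\rr}\|u-\gamma\|_{L^{p^*,\tau}(B)}&\le C\kappa_B^{-s/Q}\|u\|_{\dA(\sigma B)}&&\text{if }sp<Q,\\
|u(x)-u(y)|&\le C\kappa_B^{-1/p}\rho(x,y)^{s-Q/p}\|u\|_{\dA(\sigma B)}&&\text{if }sp>Q,
\end{align*}
the latter for all $x,y\in B$ outside a null set. The ``if'' part remains true with $L^{p^*,\infty}$ in place of $L^{p^*,\tau}$.
\end{theorem}

The article is organized as follows. Section \ref{s-pre} contains definitions and examples. Section \ref{s-emb} proves the embeddings by a version of Haj\l asz's chain argument in which the good set depends on the scale. Section \ref{s-nec} completes the proofs of Theorems \ref{main} and \ref{doub}; the gain for $p<1$ comes from testing with characteristic functions. Section \ref{s-sharp} proves Theorem \ref{sharp}.

We write $f\ls g$ if $f\le Cg$ with $C$ depending only on the fixed data, and $f\approx g$ if $f\ls g\ls f$. The Dirac mass at $x$ is $\delta_x$, and $\sigma B(x,r):=B(x,\sigma r)$. Results of \cite{AYY} are numbered as in its arXiv version of February 2022.

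\section{Preliminaries}\label{s-pre}

\subsection{The Underlying Spaces and the Bump Index}\label{s-set}

A \emph{quasi-metric} on a set $X$ with at least two points is a function $\rho:X\times X\to[0,\infty)$ which vanishes exactly on the diagonal and satisfies $\rho(y,x)\ls\rho(x,y)$ and $\rho(x,y)\le C_\rho\max\{\rho(x,z),\rho(z,y)\}$, with $C_\rho$ the least such constant. Balls are the sets $B(x,r):=\{y:\rho(x,y)<r\}$. In a \emph{quasi-metric measure space}, $\mu$ is a Borel measure for which all balls are measurable and have positive finite measure. Such a space is separable. The dimension $\dim_AX$ is the infimum of those $D$ for which every $t$-separated subset of a ball of radius $R\ge t$ has at most $C_D(R/t)^D$ points.

We use the metrization theorem \cite[Theorem 3.46]{MMMM}: for each finite $\alpha\in(0,(\log_2C_\rho)^{-1}]$ there is a metric $d\approx\rho^\alpha$. Recall that $\ind(X,\rho):=\sup_{\varrho\approx\rho}(\log_2C_\varrho)^{-1}$.

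Condition $(\mathrm B_\beta)$ does not change when $\rho$ is replaced by an equivalent quasi-metric. It implies $(\mathrm B_{\beta'})$ for $\beta'<\beta$, since $\sum a_i^{\beta'}\ge(\sum a_i^\beta)^{\beta'/\beta}$. If $\rho^\beta$ is equivalent to a metric, then $(\mathrm B_\beta)$ holds with $z=x$. Hence $\ind\le\ind_B$, and $(\mathrm B_{\ind})$ holds if $\ind$ is finite and attained. The chain sums $\rho_\beta$ also define the H\"older index $\ind_H$ of \cite{MMMM}, which is the supremum of those $\beta$ for which $\rho_\beta(x,\{y\})>0$ for some $x,y$. Clearly $\ind_B\le\ind_H$.

\begin{example}\label{ex}
(i) In a geodesic metric space $(\mathrm B_1)$ holds. Subdividing geodesics shows that $\rho_\beta(x,\{y\})=0$ for $\beta>1$. So $\ind_B=1$.

(ii) The set $[0,1]\cup[2,3]$ has $\ind_B=1$ and $\ind_H=\infty$.

(iii) Let $\mathcal C$ be the middle-thirds Cantor set and
\[
X:=\big([0,1]\times\{0\}\big)\cup\bigcup_{k\ge0}\ \bigcup_{0\le j<2^k}\big(2^{-k}(j+\tfrac12\mathcal C)\times\{2^{-k}\}\big)\subset\rr^2 .
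\]
This set is compact and uniformly perfect, and $\ind=1$ because it contains a segment. Every ball $B(x,r)$ with $r\le2$ contains a nonempty set $S$ with $\dist(S,X\setminus S)\gtrsim r$. Indeed, if $x$ has height at least $r/8$, take a triadic piece containing $x$ with diameter in $(r/48,r/16]$. Otherwise take the copy of $\mathcal C$ nearest to $x$ at the height $2^{-k}\in(r/8,r/4]$. Any chain leaving $S$ has a step of length $\gtrsim r$, so $\ind_B=\infty$.
\end{example}

\subsection{Triebel--Lizorkin and Besov Spaces}

Let $u$ be measurable on $\Omega\subset X$. A sequence $\vec g=\{g_k\}_{k\in\mathbb Z}$ of nonnegative measurable functions is a \emph{fractional $s$-gradient} of $u$ if there is a null set $Z$ such that
\[
|u(x)-u(y)|\le\rho(x,y)^s[g_k(x)+g_k(y)]\quad\text{for }x,y\in\Omega\setminus Z\text{ with }2^{-k-1}\le\rho(x,y)<2^{-k}.
\]
Let $\|\vec g\|$ be the norm of $\vec g$ in $L^p(\Omega,\ell^q)$ if $\dA=\dot M^s_{p,q}$, and in $\ell^q(L^p(\Omega))$ if $\dA=\dot N^s_{p,q}$. Then $\|u\|_{\dA(\Omega)}:=\inf\|\vec g\|$, and $\dA(\Omega)$ consists of the $u$ for which this is finite. If $\|u\|_{\dA(\Omega)}=0$, then $u$ is constant almost everywhere \cite[Proposition 2.3]{AYY}, and \eqref{sub} and \eqref{sup} are trivial.

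We write $f^*(t):=\inf\{a\ge0:\mu(\{|f|>a\})\le t\}$, so that $\mu(\{|f|>f^*(t)\})\le t$ and $t^{1/p}f^*(t)\le\|f\|_{L^p}$. The Lorentz quasi-norm satisfies
\[
\|f\|_{L^{p^*,\tau}}\approx\big\|\{2^{-nQ/p^*}f^*(2^{-nQ})\}_{n\in\mathbb Z}\big\|_{\ell^\tau}
\]
and has the Fatou property. We shall use that convolution with $\{2^{-\varepsilon|k|}\}_k$, $\varepsilon>0$, is bounded on $\ell^a$ for every $a\in(0,\infty]$.

\begin{lemma}\label{G}
Let $\vec g$ be a fractional $s$-gradient of $u$, and let $G_k:=\sup_j2^{-|j-k|s}g_j$. Then $G_k\le2^sG_{k+1}$ and $\|\{G_k\}_k\|\ls\|\vec g\|$. For $L\ge1$ and $x,y\in\Omega\setminus Z$ with $\rho(x,y)\le L2^{-k}$,
\[
|u(x)-u(y)|\le(2L)^{2s}\,2^{-ks}[G_k(x)+G_k(y)].
\]
\end{lemma}

\begin{proof}
The first claim is clear. The second follows from $G_k^p\le\sum_j2^{-|j-k|sp}g_j^p$ and the convolution bound on $\ell^{q/p}$. If $2^{-j-1}\le\rho(x,y)<2^{-j}$, then $2^{k-j}\le2L$, and so $2^{-js}g_j\le2^{-js}2^{|j-k|s}G_k\le(2L)^{2s}2^{-ks}G_k$.
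\end{proof}

\begin{remark}\label{metric}
Let $d\approx\rho^\alpha$ be a metric. By Lemma \ref{G}, a multiple of $\{G_{\lfloor m/\alpha\rfloor}\}_m$ is a fractional $(s/\alpha)$-gradient with respect to $d$, and the same argument works in the other direction. So passing from $\rho$ to $d$ divides $s$, $Q$, $\ind_B$, and $\dim_A$ by $\alpha$ and replaces radii $r$ by $r^\alpha$. It preserves admissibility, the $Q$-doubling property, and statements (a) and (c) of Theorem \ref{main}. In Sections \ref{s-nec} and \ref{s-sharp} we therefore assume that $\rho=d$ is a metric.
\end{remark}

\section{Embedding Theorems}\label{s-emb}

The next proof follows the chain argument of \cite{H96,H03}. As in \cite{ADH}, it retains the summability of the levels of the gradient. To handle Besov spaces, we choose the good set separately at each scale.

\begin{proposition}\label{key}
Let $E\subset\Omega$ be measurable and $\kappa,h>0$. Assume that $\mu(B(x,t)\cap\Omega)\ge\kappa t^Q$ for all $x\in E$ and $t\in(0,h]$. Let $u\in\dA(\Omega)\cap L^p(\Omega)$ and $S:=\|u\|_{\dA(\Omega)}+h^{-s}\|u\|_{L^p(\Omega)}$.
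\begin{enumerate}
\item[\rm(i)] If $sp<Q$, then $\|u\|_{L^{p^*,\tau}(E)}\le C\kappa^{-s/Q}S$.
\item[\rm(ii)] If $sp\ge Q$, then $\mu(\{x\in E:|u(x)|>C\kappa^{-1/p}h^{s-Q/p}\lambda^\theta S\})\le\kappa h^Qe^{-\lambda}$ for all $\lambda\ge1$.
\end{enumerate}
Here $C$ depends only on $\rho,s,p,q$, and $Q$.
\end{proposition}

\begin{proof}
Replacing $\mu$ by $\mu/\kappa$, we may assume $\kappa=1$. We may also assume $S>0$. Choose $\vec g$ with $\|\vec g\|\le2S$, and let $G_k$ be as in Lemma \ref{G}. With rearrangements taken on $\Omega$, put
\[
t_k:=2^{-kQ}/4,\qquad\lambda_k:=G_k^*(t_k),\qquad a_k:=t_k^{1/p}\lambda_k .
\]
Then $\|\{a_k\}\|_{\ell^\tau}\ls S$. For $\dot N^s_{p,q}$ this holds because $a_k\le\|G_k\|_{L^p}$. For $\dot M^s_{p,q}$ we have $G_k\le g:=\sup_jg_j$, whence $\sum_ka_k^p\ls\int_0^\infty g^*(t)^p\,dt\ls S^p$.

Let $2^{-k_0}\le h<2^{-k_0+1}$. For $k>k_0$ let $F_k:=\{x\in\Omega\setminus Z:G_k(x)\le\lambda_k\}$. Define $F_{k_0}$ in the same way, with the additional requirement $|u(x)|\le u^*(t_{k_0})$. Then $\mu(\Omega\setminus F_k)<2^{-kQ}$, so $F_k$ meets $B(x,2^{-k})$ whenever $x\in E$ and $k\ge k_0$.

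Given $n\ge k_0$ and $x\in E\cap F_n$, put $x_n:=x$ and choose $x_k\in F_k\cap B(x,2^{-k})$ for $k_0\le k<n$. Since $\rho(x_k,x_{k+1})\ls2^{-k}$, Lemma \ref{G} gives $|u(x_{k+1})-u(x_k)|\ls2^{-ks}(\lambda_k+\lambda_{k+1})$. Put $\zeta:=Q/p-s$. Then $|u(x_{k_0})|\le t_{k_0}^{-1/p}\|u\|_{L^p(\Omega)}\ls2^{k_0\zeta}S$. Let $b_{k_0}:=a_{k_0}+S$ and $b_k:=a_k$ for $k>k_0$. Summing along the chain, we obtain
\begin{equation}\label{chain}
|u|\ls\sum_{k=k_0}^n2^{k\zeta}b_k\quad\text{on }E\cap F_n,\qquad\mu(E\setminus F_n)\le2^{-nQ}.
\end{equation}

(i) Here $\zeta=Q/p^*>0$. Let $v:=u\one_E$. For $n\ge k_0$, \eqref{chain} gives $2^{-n\zeta}v^*(2^{-nQ})\ls\sum_{k=k_0}^n2^{-(n-k)\zeta}b_k$. For $n<k_0$ we have $2^{-n\zeta}v^*(2^{-nQ})\le2^{ns}\|u\|_{L^p(\Omega)}\ls2^{(n-k_0)s}S$. Taking $\ell^\tau$ norms proves (i).

(ii) The sum in \eqref{chain} is $\ls2^{k_0\zeta}(n-k_0+1)^\theta S$. This follows from H\"older's inequality (or $\ell^\tau\subset\ell^1$) if $\zeta=0$, and from geometric decay if $\zeta<0$. Now take $n:=k_0+\lceil\lambda/(Q\ln2)\rceil$.
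\end{proof}

\begin{corollary}\label{cor}
If the hypothesis of Proposition \ref{key} holds and $\diam\Omega\le Lh$, then $\cE(E,\Omega,r)$ holds for every $r\ge h$, with a constant depending only on $\kappa,L,\rho,s,p,q$, and $Q$.
\end{corollary}

\begin{proof}
We may assume $E\ne\emptyset$, so $0<\mu(\Omega)<\infty$. Let $\|\vec g\|\le2\|u\|_{\dA(\Omega)}$ and $2^{-k}\approx h$. Choose $y\in\Omega\setminus Z$ with $G_k(y)^p\mu(\Omega)\le\int_\Omega G_k^p\,d\mu$. By Lemma \ref{G}, $\|u-u(y)\|_{L^p(\Omega)}\ls h^s\|u\|_{\dA(\Omega)}$. Proposition \ref{key}, applied to $u-u(y)$, gives $\cE(E,\Omega,h)$. This property only becomes weaker as $r$ increases.
\end{proof}

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)} in Theorem \ref{main}]
Let $B$ have radius $r$. If $\sigma\ge C_\rho$, then $B(x,t)\subset\sigma B$ for $x\in B$ and $t\le r$. If $\rho$ is a metric, the same is true for $t\le(\sigma-1)r$. So (b) follows from Corollary \ref{cor} with $E=B$, $\Omega=\sigma B$, and $h=\min\{r,\diam X\}$. Restricting functions to $\sigma B$ gives (c).
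\end{proof}

\begin{remark}\label{glob}
Let $sp<Q$, and suppose that \eqref{sub} holds, with $\Omega=X$ and one constant, on sets $E_i\uparrow Y$ with $\mu(E_1)>0$. Comparing the inequalities on $E_1$ shows that the numbers $\gamma_i$ are bounded. Passing to a convergent subsequence and using the Fatou property, we get \eqref{sub} on $Y$. Thus (c) is equivalent to the global Sobolev--Poincar\'e inequality.

If $sp>Q$, then (c) bounds the essential oscillation of $u$ on $B(x,r)$ by $Cr^{s-Q/p}\|u\|_{\dA(X)}$. Using countably many balls, we obtain $|u(x)-u(y)|\ls\rho(x,y)^{s-Q/p}\|u\|_{\dA(X)}$ outside a null set. So (c) is equivalent to the H\"older embedding.
\end{remark}

\section{From Embeddings to Lower Bounds for the Measure}\label{s-nec}

In this section $\dA$ is admissible. Fix $\beta$ such that $(\mathrm B_\beta)$ holds, with $\beta>s_*$ in the first case of the definition of admissibility and $\beta=s_*$ in the second. The constants in the next two lemmas do not depend on $\mu$.

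\subsection{Main Tools}

\begin{lemma}\label{cut}
Let $\ell>0$, let $\phi:X\to\rr$ satisfy $|\phi(x)-\phi(y)|\le(d(x,y)/\ell)^\beta$, and suppose that $m:=\mu(\{\phi>0\})\in(0,\infty)$. Then there is a function $u:X\to[0,1]$ with $u=0$ on $\{\phi\le0\}$, $u=1$ on $\{\phi\ge1\}$, and $\|u\|_{\dA(X)}\ls\ell^{-s}m^{1/p}$.
\end{lemma}

\begin{proof}
Put $c_k:=2^{(k+1)s}\min\{1,(2^{-k}/\ell)^{\beta/\min\{1,p\}}\}$. If $\beta>s_*$, then $\|\{c_k\}\|_{\ell^a}\ls\ell^{-s}$ for every $a\in(0,\infty]$. If $\beta=s_*$, this holds for $a=\infty$.

If $p\ge1$, take $u:=\min\{1,\phi_+\}$. Then $\{c_k\one_{\{\phi>0\}}\}_k$ is a fractional $s$-gradient of $u$, and the estimate follows.

Let $p<1$, and let $\nu$ be the image under $\phi$ of the restriction of $\mu$ to $\{\phi>0\}$. By the weak type $(1,1)$ inequality for the maximal function of $\nu$, there is a $b\in(0,1)$ with $\nu([b-t,b+t])\le C_0mt$ for all $t>0$, where $C_0$ is absolute. Put
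\[
u:=\one_{\{\phi>b\}},\qquad g_k:=2^{(k+1)s}\one_{\{b<\phi\le b+(2^{-k}/\ell)^\beta\}}.
\]
If $\phi(x)>b\ge\phi(y)$ and $2^{-k-1}\le d(x,y)<2^{-k}$, then $d(x,y)^sg_k(x)\ge1$. So $\vec g$ is a fractional $s$-gradient of $u$. Moreover, $\|g_k\|_{L^p}\ls c_km^{1/p}$, which settles the Besov case. In the Triebel--Lizorkin case we have $\beta>s_*$, and we use $\|\vec g\|_{L^p(\ell^q)}\le\|\vec g\|_{\ell^{\min\{p,q\}}(L^p)}$.
\end{proof}

The iteration at the end of the next proof is that of \cite{KMR} and \cite[Lemma 16]{AGH}. We run it on the level sets of $\rho_\beta$ instead of concentric balls.

\begin{lemma}\label{two}
Let $B_1,B_2\subset E$ be disjoint balls of radius $R$. Suppose that $\cE(E,X,LR)$ holds with constant $C$, possibly with $L^{p^*,\infty}$ in place of $L^{p^*,\tau}$ and with a larger $\theta$. Then $\min\{\mu(B_1),\mu(B_2)\}\gtrsim R^Q$, where the implicit constant may depend on $C$, $L$, and $\theta$.
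\end{lemma}

\begin{proof}
Assume $\mu(B_1)\le\mu(B_2)$. With $c$ as in $(\mathrm B_\beta)$, put $\psi:=\rho_\beta(\cdot,X\setminus B_1)/(cR^\beta)$. Then $\psi=0$ outside $B_1$, $\psi\ge1$ at some point, and $|\psi(x)-\psi(y)|\le d(x,y)^\beta/(cR^\beta)$. For $j\in\mathbb N$ let
\[
U_j:=\{\psi>\tfrac12-2^{-j}\}\subset B_1,\qquad m_j:=\mu(U_j)/R^Q,\qquad y_j:=2^{js/\beta}m_j^{1/p}.
\]
The sets $U_j$ decrease and contain the nonempty open set $\{\psi>1/2\}$. Hence $\inf_jm_j>0$.

Lemma \ref{cut}, applied to $\phi=2^{j+1}(\psi-\frac12+2^{-j})$, gives a function $u_j$ which equals $1$ on $U_{j+1}$, vanishes outside $U_j$, and satisfies $\|u_j\|_{\dA(X)}\ls R^{Q/p-s}y_j$. For any $\gamma\in\rr$, we have $|u_j-\gamma|\ge1/2$ on all of $U_{j+1}$ or on all of $B_2$. Therefore
\begin{equation}\label{half}
\mu(\{x\in E:|u_j(x)-\gamma|\ge1/2\})\ge m_{j+1}R^Q .
\end{equation}

If $sp<Q$, then \eqref{half} and the weak form of \eqref{sub} give $m_{j+1}\ls y_j^{p^*}$. If $sp\ge Q$, we may assume $\theta>0$. The level in \eqref{sup} is then at most $C'\lambda^\theta y_j$, and we define $\lambda$ by $C'\lambda^\theta y_j=1/4$. If $\lambda\ge1$, then $m_{j+1}\ls e^{-\lambda}\ls\lambda^{-2p\theta}\approx y_j^{2p}$. If $\lambda<1$, then $y_j\gtrsim1$ and $m_{j+1}\le y_j^p\ls y_j^{2p}$.

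In every case there are constants $K,\xi>1$ with $m_{j+1}\le K^jm_j^\xi$ for all $j$. By induction,
\[
\xi^{-j}\log m_{j+1}\le\log m_1+\log K\sum_{i=1}^\infty i\xi^{-i}.
\]
The left side tends to $0$ as $j\to\infty$. Thus $m_1\gtrsim1$, and so $\mu(B_1)\gtrsim R^Q$.
\end{proof}

Uniform perfectness is avoided by enlarging a ball until it reaches its complement. Suppose that $B(x,r)\ne X$, and let
\begin{equation}\label{R0}
R_0:=\dist(x,X\setminus B(x,r))\ge r .
\end{equation}
Then $B(x,R_0)=B(x,r)$, and there is a $y$ with $R_0\le d(x,y)<2R_0$. The balls $B(x,R_0/2)$ and $B(y,R_0/2)$ are disjoint and lie in $B(x,3R_0)$. So Lemma \ref{two} shows that
\begin{equation}\label{imp}
\cE(B(x,3R_0),X,3R_0)\quad\Longrightarrow\quad\mu(B(x,r))\gtrsim R_0^Q\ge r^Q .
\end{equation}

\subsection{The Non-Doubling Case}

\begin{proof}[Proof of {\rm(c)}$\Rightarrow${\rm(a)} in Theorem \ref{main}]
If $r\le\diam X$ is finite, then $B(x,r/3)\ne X$. Apply \eqref{imp} to this ball.
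\end{proof}

\begin{remark}\label{aver}
The local Sobolev--Poincar\'e and Trudinger inequalities of \cite[Theorem 1.1]{AYY} read
\begin{gather}
\inf_\gamma\Big(\frac1{\mu(B)}\int_B|u-\gamma|^{p^*}d\mu\Big)^{1/p^*}\le Cr^{s-Q/p}\|u\|_{\dA(\sigma B)},\label{av}\\
\frac1{\mu(B)}\int_B\exp\Big[\Big(\frac{c\,|u-u_B|}{\|u\|_{\dA(\sigma B)}}\Big)^\omega\Big]d\mu\le C,\notag
\end{gather}
where $r\le\diam X$ and $u_B$ is the mean of $u$ on $B$. Under (a) they follow from (b), the first when $\tau\le p^*$ and the second with $\omega=1$.

Conversely, on a ball with $\mu(B)\le r^Q$, each of them gives the weak form of $\cE(B,X,r)$ used in Lemma \ref{two}. If $X$ is uniformly perfect, then $B$ contains two disjoint balls of comparable radius, so $\mu(B)\gtrsim r^Q$. The remaining local inequality of \cite[Theorem 1.1]{AYY} gives (a) on taking $u\equiv1$. Hence that theorem holds as stated for all $s<\ind_B$.

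Without uniform perfectness, \eqref{av} does not imply (a). Take $X=\{4^n,4^n+1:n\in\mathbb N\}$ with $\mu(\{4^n\})=1/n$ and $\mu(\{4^n+1\})=2^{n^2}$, so that (a) fails. Let a ball $B$ have at least two points, and let $n$ be the largest index occurring in it. Then $1\le r\le4^{n+1}$ and $\mu(B)\ge2^{(n-1)^2}$. If $y$ is the heaviest point of $B$, then $|u(x)-u(y)|\ls r^s\mu(\{x\})^{-1/p}\|u\|_{\dA(B)}$ on $B$. So the $p^*$-th power of the left side of \eqref{av} is at most $C^n2^{-(n-1)^2}\|u\|_{\dA(B)}^{p^*}$, and \eqref{av} holds. This is why (b) is stated without averages.
\end{remark}

\subsection{The Doubling Case}

\begin{proof}[Proof of Theorem \ref{doub}]
For the ``only if'' part we work with $\rho$ itself. Let $\mu$ be $Q$-doubling. Then $\mu(B(x,t))\gtrsim\kappa_Bt^Q$ and $B(x,t)\subset\sigma B$ for $x\in B$ and $t\le r$. Apply Corollary \ref{cor} to $\mu/\kappa_B$ with $E=B$ and $\Omega=\sigma B$. This proves the case $sp<Q$. If $sp>Q$, apply it also with $E=B\cap B(x,t)$, $\Omega=\sigma B\cap B(x,C_\rho t)$, and $h=t$, for $x\in B$ and $t\le r$. Then conclude as in Remark \ref{glob}.

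For the converse we use the metric $d$. Let $x\in X$ and $0<r\le R$. We may assume $B(x,r)\ne B(x,R)$, so that $R_0<R$ in \eqref{R0}. Choose a ball $B$ of the original quasi-metric which contains $B(x,3R)$ and has comparable size. Then $\kappa_B\gtrsim\mu(B(x,R))/R^Q$. The assumed inequality on $B$ gives $\cE(B(x,3R_0),X,3R_0)$, or its weak form, for the measure $\mu/\kappa_B$. By \eqref{imp}, $\mu(B(x,r))\gtrsim\kappa_Br^Q\gtrsim(r/R)^Q\mu(B(x,R))$.
\end{proof}

\section{Failure of the Characterization beyond the Threshold}\label{s-sharp}

When $(\mathrm B_\beta)$ fails, there are balls from every point of which one can escape along a cheap chain. We give such balls too little mass, but spread some of it along the chains and put heavy atoms at the exits. This forces every $u\in\dA(X)$ to be nearly constant on these balls, so the embeddings do not detect the missing mass.

\subsection{Permeable Balls and Auxiliary Measures}

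Fix $D\in(\dim_AX,Q)$. In case (i) of Theorem \ref{sharp}, fix $\beta\in(\ind_B,s_*)$. In case (ii), let $\beta:=s_*$. In both cases $(\mathrm B_\beta)$ fails.

Call a ball $B$ of radius $r$ \emph{$\varepsilon$-permeable} if $\rho_\beta(z,X\setminus B)<\varepsilon r^\beta$ for all $z\in B$. Such balls exist for every $\varepsilon>0$. A ball of radius $ar$ contained in such a ball is $\varepsilon a^{-\beta}$-permeable.

\begin{lemma}\label{balls}
There are $\varepsilon_n$-permeable balls $B_n=B(x_n,r_n)$, with $\varepsilon_n\to0$, such that the balls $3B_n$ are pairwise disjoint and one of the following holds:
\begin{enumerate}
\item[\rm(I)] $r_n\to0$ and $\bigcup_nB_n$ is bounded;
\item[\rm(II)] each bounded set meets only finitely many $3B_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\varepsilon_n$-permeable balls $B(y_n,R_n)$ with $\varepsilon_n\to0$, and fix $o\in X$. After passing to a subsequence, $d(o,y_n)+R_n$ either is bounded or tends to infinity. In the bounded case, replace $R_n$ by $\varepsilon_n^{1/(2\beta)}R_n$ and $\varepsilon_n$ by $\varepsilon_n^{1/2}$, so that $R_n\to0$. Bounded sets are totally bounded, so in this case we may also assume that $y_n$ converges in the completion of $X$, and we rename the limit $o$.

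For large $n$, some chain from $y_n$ leaves $B(y_n,R_n)$ with steps shorter than $R_n/4$. It contains a point $y_n'$ with $R_n/4\le d(y_n,y_n')<R_n/2$. One of $y_n,y_n'$, which we call $x_n$, satisfies $d_n:=d(o,x_n)\ge R_n/8$. Put $r_n:=R_n/48$. Then $B_n$ is $48^\beta\varepsilon_n$-permeable, and
\[
3B_n\subset\{x:\ d_n/2\le d(o,x)\le3d_n/2\}.
\]
In the bounded case $d_n\to0$. In the other case $13d_n\ge d(o,y_n)+R_n\to\infty$. So these annuli are disjoint along a subsequence.
\end{proof}

\begin{lemma}\label{nets}
Let $\emptyset\ne S\subset X$ and $h>0$. For $j\ge0$ let $N_j$ be a maximal $2^{-j}h$-separated subset of $S$, and put $\nu_{S,h}:=\sum_{j\ge0}(2^{-j}h)^Q\sum_{z\in N_j}\delta_z$. Then
\begin{align*}
\nu_{S,h}(B(x,t))&\ge(t/2)^Q&&\text{for }x\in S,\ t\le h,\\
\nu_{S,h}(B(x,R))&\ls(R/h)^Dh^Q&&\text{for }x\in X,\ R\ge h.
\end{align*}
If $S$ is unbounded, there is a measure $\nu$ on a countable subset of $S$, finite on bounded sets, with $\nu(B(x,t))\gtrsim t^Q$ for all $x\in S$ and $t>0$.
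\end{lemma}

\begin{proof}
If $2^{-j}h\le t<2^{-j+1}h$, then $B(x,t)$ meets $N_j$. This gives the lower bound. The upper bound follows by summing $C_D(2^jR/h)^D(2^{-j}h)^Q$ over $j$.

Let $S$ be unbounded and $o\in S$. Choose $o_j\in S\cap B(o,2^j)$ with $d(o,o_j)\to\infty$. For each $j\ge1$, take a maximal $2^j$-separated subset of $S$ containing $o$, replace $o$ by $o_j$, and give each of its points mass $2^{jQ}$. Add all these masses to $\nu_{S,1}$. Each $x\in S$ is within $2^{j+1}$ of an atom of level $j$, and a bounded set contains only finitely many of the added atoms.
\end{proof}

\subsection{Spaces of Finite Assouad Dimension}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(i)} and {\rm(ii)}]
\emph{Step 1: the measure.} Fix $\eta_n\in(0,2^{-n}]$ with $\eta_n^{Q-D}\le4^{-n}$. Passing to a subsequence of the balls in Lemma \ref{balls}, we arrange that
\begin{equation}\label{small}
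\varepsilon_n\le\eta_n^{\,s+(Q+D)/p},\qquad\text{and, in case (I),}\qquad\eta_n^{-sp-D}r_n^Q\le2^{-n}.
\end{equation}
Put $h_n:=\eta_nr_n$ and $Y:=X\setminus\bigcup_nB_n$. Note that $3B_n\setminus B_n\subset Y$. The measure $\mu$ is the sum of the following four families of measures.

\begin{itemize}
\item The measure $\nu_n:=2^n\nu_{B_n,h_n}$ for each $n$. Let $Z_n$ be the maximal $h_n$-separated subset of $B_n$ used to define it. Then $\#Z_n\ls\eta_n^{-D}$.

\item A measure along a chain for each $z\in Z_n$. Choose a chain $z=\xi_0,\dots,\xi_N=:e(z)$, with consecutive points distinct, such that only $\xi_N$ lies outside $B_n$ and $\Sigma:=\sum_id(\xi_{i-1},\xi_i)^\beta<\varepsilon_nr_n^\beta$. Then $e(z)\in2B_n\setminus B_n$. With $w_i:=d(\xi_{i-1},\xi_i)^\beta/\Sigma$, take
\[
\omega_{n,z}:=\frac{h_n^Q}{\#Z_n}\sum_{i=1}^Nw_i(\delta_{\xi_{i-1}}+\delta_{\xi_i}).
\]
For fixed $n$, these measures have total mass $2h_n^Q$.

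\item An atom of mass $\eta_n^{-sp}r_n^Q$ at each point of $P_n$. Here $P_n$ is the union of $\{e(z):z\in Z_n\}$ and a maximal $h_n$-separated subset of $3B_n\setminus B_n$. Thus $\#P_n\ls\eta_n^{-D}$. We fix one of the points $e(z)$ and call it $e_n$.

\item A measure $\nu_0$ on $Y$, finite on bounded sets, with $\nu_0(B(y,t))\gtrsim t^Q$ for $y\in Y$ and finite $t\le\diam X$. Lemma \ref{nets} provides it, because $Y$ is unbounded whenever $X$ is: this is clear in case (I), and in case (II) the points $e_n\in Y$ tend to infinity.
\end{itemize}

The measure $\mu$ lives on a countable set, and we regard it as defined on all subsets of $X$. The measures with index $n\ge1$ live in $3B_n$ and have total mass $\ls\eta_n^{-sp-D}r_n^Q$. By \eqref{small} or (II), $\mu$ is finite on balls. It is positive on balls because of $\nu_0$ and the $\nu_n$. Since $B_n\ne X$, we have $r_n\le\diam X$, and
\begin{equation}\label{light}
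\mu(B_n)\ls2^n\eta_n^{Q-D}r_n^Q\le2^{-n}r_n^Q .
\end{equation}
Hence (a) fails.

It remains to prove (c). Let $\|u\|_{\dA(X)}=1$, and choose $\vec g$ with $\|\vec g\|\le2$. Atoms of $\mu$ do not belong to the exceptional set $Z$.

\smallskip
\emph{Step 2: $u$ is nearly constant on $Z_n\cup P_n$.} We claim that
\begin{equation}\label{flat}
|u(z)-u(e_n)|\ls h_n^sr_n^{-Q/p},\qquad\forall\,z\in Z_n\cup P_n .
\end{equation}
For $e\in P_n$ and every $k$ we have $g_k(e)\ls\mu(\{e\})^{-1/p}\le\eta_n^sr_n^{-Q/p}$. As $\diam P_n\le6r_n$, this gives \eqref{flat} on $P_n$.

Next put $s':=\beta/\min\{1,p\}\le s$ and
\[
H:=\sup\{(2^{-k}/r_n)^{s-s'}g_k:\ 2^{-k}<8r_n\}.
\]
Then $\|H\|_{L^p}\ls1$. In case (i) this follows from $s'<s$ and $\sup_k\|g_k\|_{L^p}\le2$. In case (ii) we have $H\le\sup_kg_k$, whose $L^p$ norm is at most $\|\vec g\|$ because $\tau\le p$. For $x,y\in2B_n\setminus Z$,
\[
|u(x)-u(y)|\le r_n^s\,(d(x,y)/r_n)^{s'}[H(x)+H(y)].
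\]
Apply this along the chain of $z\in Z_n$, and write $H_i:=H(\xi_{i-1})+H(\xi_i)$. Since $\sum_iw_i=1$ and $\varepsilon_n\le1$,
\[
|u(z)-u(e(z))|\le r_n^s\sum_i(\varepsilon_nw_i)^{1/\min\{1,p\}}H_i\le\varepsilon_nr_n^s\Big(\sum_iw_iH_i^p\Big)^{1/p}.
\]
The last step is H\"older's inequality if $p\ge1$, and the inclusion $\ell^p\subset\ell^1$ if $p<1$. As $\omega_{n,z}\le\mu$,
\[
\sum_iw_iH_i^p\ls\#Z_n\,h_n^{-Q}\ls\eta_n^{-Q-D}r_n^{-Q}.
\]
By \eqref{small}, $|u(z)-u(e(z))|\ls h_n^sr_n^{-Q/p}$. Since $e(z)\in P_n$, this proves \eqref{flat}.

For $x\in3B_n$ choose $z(x)$ with $d(x,z(x))<h_n$, taking $z(x)\in Z_n$ if $x\in B_n$ and $z(x)\in P_n$ otherwise. Let $G:=G_k$ be as in Lemma \ref{G}, with $2^{-k}\approx h_n$. Then $\|G\|_{L^p}\ls1$ and
\begin{equation}\label{point}
|u(x)-u(e_n)|\ls h_n^s\big[G(x)+G(z(x))+r_n^{-Q/p}\big],\qquad\forall\,x\in3B_n\setminus Z .
\end{equation}

Define $\pi:X\to Y$ by $\pi(x):=x$ on $Y$ and $\pi(x):=e_n$ on $B_n$. Then
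\[
u=u\circ\pi+\sum_nv_n,\qquad v_n:=(u-u(e_n))\one_{B_n}.
\]
By \eqref{light}, $\mu(B_n)\ls\mu(\{e_n\})$, and therefore
\begin{equation}\label{push}
\mu(\pi^{-1}(S))\ls\mu(S),\qquad\forall\,S\subset Y .
\end{equation}
Finally, Corollary \ref{cor}, with $\Omega=2B$ and $h=\min\{R,\diam X\}$, shows that
\begin{equation}\label{onY}
\cE(B\cap Y,X,R)\ \text{ holds, with one constant, for all balls $B$ of radius $R$.}
\end{equation}

\smallskip
\emph{Step 3: the case $sp<Q$.} For $z\in Z_n$, Lemma \ref{nets} gives $\mu(B_n\cap B(z,h_n))\ls2^nh_n^Q\le\mu(\{z\})$. Hence
\[
\int_{B_n}G(z(x))^p\,d\mu(x)\ls\sum_{z\in Z_n}G(z)^p\mu(\{z\})\ls1 .
\]
Together with \eqref{point} and \eqref{light}, this gives $\|v_n\|_{L^p(B_n)}\ls h_n^s$. Proposition \ref{key}(i), with $E=\Omega=B_n$, $h=h_n$, and $\kappa=2^{n-Q}$, now yields $\|v_n\|_{L^{p^*,\tau}}\ls2^{-ns/Q}$. By the Aoki--Rolewicz theorem, some positive power of the quasi-norm is equivalent to a subadditive functional. So $\|\sum_nv_n\|_{L^{p^*,\tau}}\ls1$.

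By \eqref{onY} and Remark \ref{glob}, there is a $\gamma$ with $\|u-\gamma\|_{L^{p^*,\tau}(Y)}\ls1$. By \eqref{push}, $\|u\circ\pi-\gamma\|_{L^{p^*,\tau}(X)}\ls1$. Thus $\|u-\gamma\|_{L^{p^*,\tau}(X)}\ls1$, which proves (c).

\smallskip
\emph{Step 4: the case $sp\ge Q$.} Each point of $Z_n\cup P_n$ has mass at least $h_n^Q$, so $G(z(x))\ls h_n^{-Q/p}$. By \eqref{point}, for a suitable constant $C_1$, the function
\[
v:=\big(|u-u(e_n)|-C_1h_n^{s-Q/p}\big)_+
\]
satisfies $v\ls h_n^sG$ almost everywhere in $3B_n$. It has $\vec g$ as a fractional $s$-gradient. Because of $\nu_0$ and $\nu_n$,
\begin{equation}\label{fine}
\mu(B(x,t))\gtrsim t^Q,\qquad\forall\,x\in2B_n,\ t\le h_n .
\end{equation}
Proposition \ref{key}(ii), applied to $v$ with $E=2B_n$, $\Omega=3B_n$, and $h=h_n$, gives
\begin{equation}\label{block}
\mu\big(\{x\in2B_n:|u(x)-u(e_n)|>Ch_n^{s-Q/p}\lambda^\theta\}\big)\ls h_n^Qe^{-\lambda},\qquad\forall\,\lambda\ge1 .
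\end{equation}

Let $B$ be a ball of radius $R$. Suppose first that $B\subset2B_n$ for some $n$. If $R\ge h_n$, then \eqref{sup} on $B$ follows from \eqref{block}. If $R<h_n$, it follows from \eqref{fine} and Corollary \ref{cor} with $\Omega=2B$.

Otherwise, every $B_n$ which meets $B$ has $r_n<2R$, and hence $h_n<R$ and $e_n\in7B$. Thus $\pi(B)\subset7B\cap Y$. By \eqref{onY} for $7B$ and \eqref{push}, there is a $\gamma$ such that $|u\circ\pi-\gamma|\ls R^{s-Q/p}\lambda^\theta$ on $B$ outside a set of measure $\ls R^Qe^{-\lambda}$. By \eqref{block}, $|\sum_nv_n|\ls R^{s-Q/p}\lambda^\theta$ on $B$ outside a set of measure
\[
\ls e^{-\lambda}\sum_{n:\,r_n<2R}h_n^Q\le e^{-\lambda}(2R)^Q\sum_n\eta_n^Q\ls R^Qe^{-\lambda}.
\]
This proves \eqref{sup} on $B$, and hence (c).
\end{proof}

\subsection{Geodesic Spaces}

Here we can make $\dA(X)$ trivial. The first half of the argument is of the type used in \cite{Br} to recognize constant functions; see also \cite[Theorem 4.1]{GKZ}.

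\begin{proof}[Proof of Theorem \ref{sharp}{\rm(iii)}]
By Example \ref{ex}(i), one of the following holds:
\[
s_*>1;\qquad s_*=1\text{ and }q<\infty;\qquad sp=1,\ p<1,\text{ and }\dA=\dot M^s_{p,\infty}.
\]
We first show that, if $u\in\dA([0,\ell])$ with respect to Lebesgue measure plus $\delta_0$, then $u=u(0)$ almost everywhere. Replacing $u$ by $\arctan u$, we may assume that $u$ is bounded. Let $\|\vec g\|<\infty$, $h:=2^{-k-1}$, and $\Delta_hu:=u(\cdot+h)-u$ on $(0,\ell-h)$. Then
\[
\|\Delta_hu\|_{L^1}\ls\|\Delta_hu\|_{L^p}^{\min\{1,p\}}\ls h^{s_*}\|g_k\|_{L^p}^{\min\{1,p\}}.
\]
This is $o(h)$ as $k\to\infty$ in the first case. It is $o(h)$ in the second case too, because then $\|g_k\|_{L^p}\to0$ (by dominated convergence for $\dot M^s_{p,q}$). In the third case $g:=\sup_kg_k\in L^p$ and
\[
h^{-1}|\Delta_hu|\le|\Delta_hu|^{1-p}\,[g^p+g^p(\cdot+h)].
\]
The first factor is bounded and tends to $0$ in measure, and the second is uniformly integrable. So again $\|\Delta_hu\|_{L^1}=o(h)$. Hence $u'=0$ as a distribution, and $u$ equals a constant $c$ almost everywhere.

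Comparing $0$ with a suitable point of $[2^{-k-1},2^{-k})$ gives
\[
|c-u(0)|\ls2^{-ks}g_k(0)+2^{-k(s-1/p)}\|g_k\|_{L^p(0,2^{-k})}.
\]
The numbers $g_k(0)$ are bounded, and $s\ge1/p$. If $s=1/p$, we are in the second or third case, and the last norm tends to $0$. Thus $c=u(0)$.

Now fix $o\in X$ and put $R:=\sup_xd(o,x)$. Choose a dense sequence $\{y_i\}$ with $0<\ell_i:=d(o,y_i)<R$. Let $\lambda_i$ be normalized length measure on a geodesic from $o$ to $y_i$. Put $c_i:=1$ if $R=\infty$ and $c_i:=e^{-1/(R-\ell_i)}$ otherwise, and let
\[
\mu:=\delta_o+\sum_{i=1}^\infty2^{-i}c_i\lambda_i .
\]
This measure is finite and is positive on balls. By the first part, every $u\in\dA(X)$ equals $u(o)$ almost everywhere, so (c) holds. If $R=\infty$, then (a) fails because $\mu$ is finite. If $R<\infty$, $t<R/2$, and $d(o,x)>R-t$, then $B(x,t)$ misses $o$ and meets only geodesics with $R-\ell_i<2t$. So $\mu(B(x,t))\le e^{-1/(2t)}$, and again (a) fails.
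\end{proof}

\end{document}
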